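# How far can phase synchrony be relayed in chaotic oscillator chains?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A drive can act on a network of Rössler oscillators through the variable that couples them (homogeneous scheme) or through another variable (heterogeneous scheme). Simulations of short chains have suggested that only the first scheme relays phase synchrony over long distances. We prove a quantitative form of this distinction for the full nonlinear equations and any number $n$ of responses. With heterogeneous coupling, the number of responses that lock at a given amplitude to a sufficiently fast drive has an explicit bound, independent of all coupling strengths and of the graph. With homogeneous coupling, a chain of any length synchronizes once $n/\epsilon_1+n(n-1)/(2\epsilon_2)$ is small, where $\epsilon_1$ and $\epsilon_2$ are the drive and mutual couplings. For sufficiently fast drives this condition is also necessary up to a constant, so the homogeneous relay has a finite range too, of order $\min(\epsilon_1,\sqrt{\epsilon_2})$.

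## I. Introduction

Coupled chaotic oscillators can keep a bounded phase difference even when their amplitudes are irregular [1,2]. Such phase synchronization (PS) occurs in pairs and in extended lattices [3]. In many applications a rhythm is imposed on a few units only, and the others receive it through their neighbours. It is then natural to ask how many units the rhythm can reach.

Agrawal, Prasad and Ramaswamy [4] studied this question numerically for Rössler chains driven at one end through $y$. When the responses were coupled through $x$, the PS region was lost as oscillators were added. When they were coupled through $y$, PS persisted, and it was reported to do so in longer chains as well. Their phase diagrams cover up to three responses and a finite range of couplings. They do not show whether other couplings could repair the first scheme, or at what cost the second can be extended.

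Several related size effects are known. Complete synchrony of $x$-coupled Rössler arrays is limited by a short-wavelength instability [5], and a size limit was found numerically for driven rings [6]. Panahi *et al.* [7] treat networks coupled through $x$ and pinned through $y$. They analyse the linear stability of complete synchrony with a drive identical to the responses, which does not decide whether other phase-locked states exist. For phase oscillators, the entrainment window of a pacemaker shrinks with network size and depth [8,9], but stronger coupling restores it. General strong-coupling theorems for nonidentical units [10] assume a dissipativity property that the Rössler flow lacks. A recent perturbative treatment of strongly driven Rössler populations [11] connects every unit directly to the pacemaker.

Here we obtain necessary conditions that apply to all bounded solutions, whether stable or not, together with a matching sufficient condition for the homogeneous scheme. Two classical ideas are combined. One is the balance of reactive power in circuits, due to Groszkowski [12] and Tellegen [13]. The other is the relation between a winding number and Fourier coefficients [14]. Together they show that a detuned oscillator needs a definite supply of reactive power to stay locked, and that a heterogeneous drive can provide only a bounded amount.

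Section II treats the two coupling schemes. Section III examines whether the waveform of the drive survives passage through mediating oscillators, and Section IV is a summary. The inequality that we use to test for phase locking is proved in the Appendix.

## II. The coupling patterns

The responses are labelled $j=1,\dots,n$ and have parameters $a,b,c>0$. They are joined by a connected graph with weights $k_{jl}=k_{lj}\ge0$ and Laplacian $(Lf)_j=\sum_l k_{jl}(f_j-f_l)$. A signal $u(t)$, bounded together with $\dot u$ and $\ddot u$, acts on response $j$ with strength $d_j\ge0$. The directly driven set $D=\{j:d_j>0\}$ has $m\ge1$ elements.

By the *chain* we mean $k_{j,j+1}=\epsilon_2$ and $d_1=\epsilon_1$, with all other couplings zero. In Ref. [4], $(a,b,c)=(0.15,0.2,10)$, and $u=y_0$ comes from a Rössler oscillator $(x_0,y_0,z_0)$ with $(a_0,b_0,c_0)=(0.2,0.2,5.7)$.

With $y_0=u$, we assign phases for $j=0,\dots,n$ by

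$$v_j=\dot y_j-ay_j,\qquad w_j=v_j+iy_j,\qquad \theta_j=\arg w_j .$$

If no coupling term enters the equation for $y_j$, then $v_j=x_j$ and $\theta_j$ is the phase $\arctan(y_j/x_j)$ of Ref. [4]. For a Rössler drive the two phases differ by less than $\pi$. In general $\dot\theta_j=1$ at each zero of $y_j$, so $\theta_j$ counts the cycles of $y_j$.

Time averages $\langle\cdot\rangle$ and mean frequencies $\Omega_j=\lim\theta_j(T)/T$ are taken along any fixed sequence $T\to\infty$ for which they converge. We write

$$\Omega=\Omega_0,\quad \Delta=\Omega-1,\quad \sigma^2=\operatorname{Var}u,\quad \zeta_j^2=(1+a^2)\operatorname{Var}z_j,\quad \zeta=\max_j\zeta_j .$$

A response has *amplitude at least $r$* if $|w_j|\ge r>0$ at all large times. PS means that $\theta_j-\theta_0$ is bounded, and it implies $\Omega_j=\Omega$.

For a cutoff frequency $\mu>1$, put

$$\beta=\mu-\frac1\mu,\qquad g_j=\Omega_j-\mu-\frac{\zeta_j^2}{4\beta r^2}. \tag{1}$$

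Hats denote Fourier coefficients at frequency $\nu$ on the window $[0,T]$, and $\sum'$ is a sum over $\nu>\mu$. The ends of the window contribute terms that vanish as $T\to\infty$. These are controlled in the Appendix and omitted below.

**Lemma 1.** *Let response $j$ of a bounded solution have amplitude at least $r$, and let $\sum'|\hat f|^2\le\zeta_j^2/2$. Then*

$${\sum}'\Big[\Big(\nu-\frac1\nu\Big)|\hat v_j|^2-|\hat v_j||\hat f|\Big]\ \ge\ \frac{r^2g_j}{2}. \tag{2}$$

The proof is in the Appendix.

### A. Heterogeneous coupling

The equations of motion are

$$
\begin{aligned}
\dot x_j&=-y_j-z_j-(Lx)_j,\\
\dot y_j&=x_j+ay_j+d_j(u-y_j),\\
\dot z_j&=b+z_j(x_j-c).
\end{aligned}\tag{3}
$$

One may read $x_j$ as the voltage on a capacitor and $y_j$ as the current in an inductor. The links are then resistors, which exchange no net reactive power. The drive is in series with an inductor, and this limits what it can deliver however large $d_j$ is.

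**Theorem 1.** *Consider a bounded solution of Eq. (3) in which every response outside $D$ has amplitude at least $r$. For every graph, all coupling strengths and every $\mu>1$,*

$$r^2\sum_{j\notin D}g_j\ \le\ \frac1{4\beta}\sum_{j\in D}\Big(\sigma\sqrt{\beta+a^2}+\zeta_j\Big)^2. \tag{4}$$

*In particular, if these responses have the mean frequency of the drive and $\Delta>\zeta/r$, then*

$$\frac nm\ \le\ 1+\frac{\big(\sigma\sqrt{a^2+\Delta/2}+\zeta\big)^2}{r^2\Delta^2-\zeta^2}. \tag{5}$$

*Proof.* Fix $\nu>\mu$ and define

$$Q_j=\operatorname{Im}\big[\hat x_j^*(i\nu\hat x_j+\hat y_j+\hat z_j)\big].$$

Since $L$ is real and symmetric, $\sum_j\hat x_j^*(L\hat x)_j$ is real. The first line of Eq. (3) therefore gives

$$\sum_jQ_j=0. \tag{6}$$

The second line gives $\hat y_j=(\hat x_j+d_j\hat u)/(i\nu+d_j-a)$. With $p_j=\nu^2+(d_j-a)^2$ it follows that

$$Q_j\ge A_j|\hat x_j|^2-|\hat x_j|\Big(\frac{d_j|\hat u|}{\sqrt{p_j}}+|\hat z_j|\Big),\qquad A_j=\nu\Big(1-\frac1{p_j}\Big)\ge\nu-\frac1\nu\ge\beta. \tag{7}$$

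For $j\notin D$ we have $d_j=0$ and $x_j=v_j$. Lemma 1 with $\hat f=\hat z_j$ then gives $\sum'Q_j\ge r^2g_j/2$.

For $j\in D$, apply the Cauchy–Schwarz inequality to $d_j=(d_j-a)+a$. This gives $d_j^2\le(p_j-1)\big(1+a^2/(\nu^2-1)\big)$, and hence

$$\frac{d_j^2}{p_jA_j}=\frac{d_j^2}{\nu(p_j-1)}\le1+\frac{a^2}{\beta}.$$

The drive strength has dropped out. Minimizing the right side of Eq. (7) over $|\hat x_j|$, we obtain

$$Q_j\ge-\frac1{4\beta}\Big(\sqrt{\beta+a^2}\,|\hat u|+|\hat z_j|\Big)^2 .$$

The positive frequencies of a real signal carry half of its variance. By Minkowski's inequality,

$${\sum}'Q_j\ge-\frac1{8\beta}\Big(\sigma\sqrt{\beta+a^2}+\zeta_j\Big)^2 .$$

Summing Eq. (6) over $\nu>\mu$ proves Eq. (4).

Finally take $\mu=1+\Delta/2$. Then $\beta\ge\Delta/2$ and $r^2g_j\ge(r^2\Delta^2-\zeta^2)/(2\Delta)$ for $j\notin D$, which gives Eq. (5). ∎

Thus, for given $r$ and $\zeta$, a fixed fraction of the network must be driven directly. Neither stronger coupling nor rewiring can replace these inputs.

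The constant in Eq. (4) cannot be lowered. To see this, take the limiting case $a=b=0$, $z_j=0$, which the proof allows, and drive the chain with $u=\cos\Omega t$, where $\Omega^2=1+1/n$. The equations are linear, and Eq. (7) shows that they have a unique solution at frequency $\Omega$, bounded uniformly in the couplings. As $\epsilon_1,\epsilon_2\to\infty$, the $x_j$ become equal and $y_1\to u$. The other $y_j$ tend to the periodic solution of $n\ddot y+(n-1)y=-u$, namely $u/2$. All responses are locked, with $r\to1/2$. For $\mu\downarrow1$, Eq. (4) reads $(n-1)r^2\Delta\le1/8$, and the left side tends to $1/8$ as $n\to\infty$.

Some frequency condition is unavoidable, because a drive that is itself an orbit of the free response admits a synchronous solution for every $n$. At strong mutual coupling we can replace $\Delta>\zeta/r$ by the requirement that the free response cannot produce the drive frequency.

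Fix $0<r<R<c/a$ and $Z>0$, and let

$$B=\{r^2\le x^2+y^2\le R^2,\ 0\le z\le Z\}.$$

The free response, with vector field $F$, has phase velocity $\omega=1+(axy+yz)/(x^2+y^2)$. Let $I$ be the set of values $\int\omega\,d\rho$, where $\rho$ runs over the invariant probability measures of $F$ supported in $B$.

**Theorem 2.** *If $\Omega\notin I$, there is $\delta>0$ with the following property. When $1/n+n(n-1)/(2\epsilon_2)\le\delta$, the heterogeneous chain has no solution with all responses eventually in $B$ and $\Omega_n=\Omega$, whatever the value of $\epsilon_1$.*

*Proof.* Suppose such solutions exist for arbitrarily small $\delta$. The estimates below hold at large times, with constants depending only on $B,a,b,c$.

Write $\operatorname{osc}f=\max_jf_j-\min_jf_j$. The matrix $e^{-Lt}$ is the transition matrix of a random walk on the chain. Two independent walkers must meet before the outer one reaches site 1. Hence $\operatorname{osc}(e^{-Lt}f)\le\pi(t)\operatorname{osc}f$, where $\pi(t)$ is the probability that a walker started at $n$ has not reached site 1 by time $t$. The mean hitting time is $\int_0^\infty\pi\,dt=n(n-1)/(2\epsilon_2)$. Variation of constants in the $x$ equation gives $\operatorname{osc}x=O(\delta)$.

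For $j\ge2$, boundedness forces

$$y_j(t)=-\int_t^\infty e^{a(t-s)}x_j(s)\,ds,$$

so $y_j-y_n=O(\delta)$. Next,

$$\frac{d}{dt}(z_j-z_n)=(x_n-c)(z_j-z_n)+z_j(x_j-x_n).$$

Since $x_n=\dot y_n-ay_n$, we have $\int_s^t(x_n-c)\le2R-(c-aR)(t-s)$. It follows that $z_j-z_n=O(\delta)$.

Let $\bar x$ be the mean of the $x_j$. The coupling cancels from its equation, and the deviation of the driven oscillator contributes $O(1/n)$. Thus $P=(\bar x,y_n,z_n)$ stays within $O(\delta)$ of the state of response $n$ and obeys $\dot P=F(P)+O(\delta)$.

A limiting occupation measure $\rho_\delta$ of $P$ therefore satisfies

$$\int\omega\,d\rho_\delta=\Omega+O(\delta),\qquad \int\nabla\phi\cdot F\,d\rho_\delta=O(\delta)$$

for each smooth $\phi$. A weak limit as $\delta\to0$ is an invariant measure in $B$ with mean frequency $\Omega$. This contradicts $\Omega\notin I$. ∎

Theorem 2 covers slow drives as well as fast ones. We show next that the homogeneous chain synchronizes in this same range of mutual coupling.

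### B. Homogeneous coupling

The equations are now

$$
\begin{aligned}
\dot x_j&=-y_j-z_j,\\
\dot y_j&=x_j+ay_j-(Ly)_j+d_j(u-y_j),\\
\dot z_j&=b+z_j(x_j-c).
\end{aligned}\tag{8}
$$

Let $M=L+\operatorname{diag}(d_j)$, let $\lambda$ be its smallest eigenvalue, and put $\tau=\max_j(M^{-1}\mathbf 1)_j$. For the chain, solving $Mh=\mathbf 1$ gives

$$\tau=\frac n{\epsilon_1}+\frac{n(n-1)}{2\epsilon_2}\ \le\ \frac5{2\lambda}. \tag{9}$$

The inequality follows from the trial vectors $\psi_j=1$ and $\psi_j=j-1$. They give $\lambda\le\epsilon_1/n$ and $\lambda\le3\epsilon_2/[n(n-1)]$ respectively.

For the sufficient condition we assume that there are $r_0,\kappa>0$ and $C\ge0$ such that

$$|w_0|\ge r_0,\qquad \int_s^tu\le C-\kappa(t-s)\quad(t\ge s\ge0). \tag{10}$$

The first condition says that the drive has a well-defined phase. The second holds for every bounded Rössler drive with $z_0\ge0$, chaotic or not. Indeed $u=-\dot x_0-z_0$, and $b_0>0$ eventually keeps $z_0$ away from zero.

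**Theorem 3.** *Assume Eq. (10) and fix $K>0$. There are constants $\delta,A,X>0$, independent of $n$ and of the graph, such that the following holds when $\tau\le\delta$. Every solution of Eq. (8) with initial data $|x_j|,|y_j|\le K$ and $0\le z_j\le K$ is bounded, has $|x_j|,z_j\le X$, and satisfies*

$$\limsup_{t\to\infty}|w_j-w_0|\le A\tau<r_0/2\qquad\text{for all }j. \tag{11}$$

*Every response is therefore phase synchronized with the drive, with asymptotic phase error at most $\arcsin(A\tau/r_0)$.*

The coupling controls only $y$, so the pair $(x,z)$ must be bounded separately.

**Lemma 2.** *Let $\dot x=-y-z$ and $\dot z=b+z(x-c)$ on an interval starting at $0$. Suppose that $|y|\le Y$ and $\int_s^ty\le C-\kappa(t-s)$ there, and that $|x(0)|\le K$ and $0\le z(0)\le K$. Then $|x|$ and $z$ are bounded by a constant depending only on $Y,C,\kappa,K,b,c$.*

*Proof.* The variable $z$ remains nonnegative. In each of the three steps, $h$ is the time since the stated level was last crossed.

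While $x>\max(c,K)$, we have $\dot z\ge b$, so $\dot x\le Y-bh$. Hence

$$x\le X_+=\max(c,K)+\frac{Y^2}{2b}.$$

While $z>Z_0=\max(K,b,Y+1)$, we have $\dot x\le-1$, so $\dot z/z\le1+X_+-c-h$. Hence

$$z\le Z_1=Z_0\exp\big[(1+X_+-c)^2/2\big].$$

Put $\ell=2b/\kappa$. While $x<X_-=\min(-K,c-\ell)$, we have $\dot z\le b-\ell z$. The integral of $z$ since the crossing is then at most $Z_1/\ell+\kappa h/2$, and

$$x\ge X_--C+\kappa h-\frac{Z_1}\ell-\frac{\kappa h}2\ge X_--C-\frac{Z_1}\ell.\qquad ∎$$

*Proof of Theorem 3.* The matrix $e^{-Mt}$ has nonnegative entries. The vector $q=M^{-1}\mathbf 1+\tau\mathbf 1$ satisfies $\tau\le q_j\le2\tau$ and $Mq\ge\mathbf 1\ge q/(2\tau)$. Therefore $e^{-Mt}q\le e^{-t/(2\tau)}q$. If $4a\tau\le1$, this gives

$$\|e^{-(M-a)t}\|_\infty\le2e^{-t/(4\tau)}. \tag{12}$$

The error $e=y-u\mathbf 1$ obeys

$$\dot e=-(M-a)e+x+(au-\dot u)\mathbf 1. \tag{13}$$

Let $U,U_1,U_2$ bound $|u|,|\dot u|,|\ddot u|$. Put $e_0=K+U$ and $Y=U+2e_0+\kappa/2$. Let $X\ge K$ be the bound of Lemma 2 for the constants $(Y,C+1,\kappa/2,K)$, and put $G=X+1+aU+U_1$. Choose $\delta$ so that

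$$4a\delta\le1,\qquad 8\delta e_0\le1,\qquad 8\delta G\le\kappa/2.$$

On the maximal initial interval where all $|x_j|<X+1$, Eqs. (12) and (13) give

$$|e_j(t)|\le2e_0e^{-t/(4\tau)}+8\tau G .$$

On this interval, then, $|y_j|\le Y$ and $\int_s^ty_j\le C+1-\kappa(t-s)/2$. Lemma 2 gives $|x_j|,z_j\le X$, so the interval is all of $[0,\infty)$.

Now differentiate Eq. (13) and use $|\dot x_j|\le Y+X$. The same estimate yields $\limsup|\dot e_j|\le8\tau G_1$, where $G_1=Y+X+aU_1+U_2$. Since $w_j-w_0=\dot e_j+(i-a)e_j$, Eq. (11) holds with $A=8[G_1+(1+a)G]$, after decreasing $\delta$ if necessary. ∎

The choice of phase matters here. If $b=b_0$ and $y_j=y_0$, then $(x_0+c-c_0,\,z_0)$ solves the $(x_j,z_j)$ equations exactly. This orbit is displaced by $4.3$ along $x$ for the parameters of Ref. [4]. An angle measured about the origin can then register slips even though $y_j$ follows the drive cycle by cycle.

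The converse of Theorem 3 again rests on Lemma 1.

**Theorem 4.** *Consider a bounded solution of Eq. (8) in which every response has amplitude at least $r$, and let $\langle v_j^2\rangle\le R^2$ for $j=0,\dots,n$. If $g=\min_jg_j>0$, then*

$$\lambda\ \ge\ \lambda_*=\min\Big\{\frac{r^2g}{8R^2},\ \frac{r^4g^2}{16R^3(aR+\zeta)}\Big\}. \tag{14}$$

*In particular, a chain locked to a drive with $\Delta>\zeta/r$ must satisfy*

$$\frac n{\epsilon_1}+\frac{n(n-1)}{2\epsilon_2}\le\frac5{2\lambda_*},$$

*where $\lambda_*$ is evaluated at $g=(r^2\Delta^2-\zeta^2)/(2\Delta r^2)$.*

*Proof.* Regard the drive as node $0$, with $k_{j0}=d_j$, and let $\mathcal L$ be the Laplacian of the enlarged graph. Then $v_j=x_j-(\mathcal Ly)_j$. Apply $d/dt-a$ to this relation and eliminate $\hat x_j=-(\hat y_j+\hat z_j)/(i\nu)$. The result is

$$\Big[-a+i\Big(\nu-\frac1\nu\Big)\Big]\hat v_j+\hat f_j+(\mathcal L\hat v)_j=0,\qquad \hat f_j=\Big(1+\frac{ia}\nu\Big)\hat z_j, \tag{15}$$

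with $\sum'|\hat f_j|^2\le\zeta_j^2/2$.

Let $\psi$ be a real unit eigenvector of $M$ for $\lambda$, and set $\psi_0=0$. Then $\sum_{\rm links}k_{jl}(\psi_j-\psi_l)^2=\lambda$. Define

$$S={\sum}'\sum_j\psi_j^2\,\hat v_j^*(\mathcal L\hat v)_j .$$

The imaginary part of Eq. (15) with Lemma 1, and its real part with the Cauchy–Schwarz inequality, give

$$-\operatorname{Im}S\ge\frac{r^2g}2,\qquad \operatorname{Re}S\le\Gamma=\frac{R(aR+\zeta)}2 .$$

Summation by parts gives $S=E+J$, where

$$E={\sum}'\sum_{\rm links}k_{jl}\frac{\psi_j^2+\psi_l^2}2\,|\hat v_j-\hat v_l|^2,$$

$$J={\sum}'\sum_{\rm links}k_{jl}(\psi_j^2-\psi_l^2)\,\frac{\hat v_j^*+\hat v_l^*}2\,(\hat v_j-\hat v_l).$$

We have $(\psi_j+\psi_l)^2\le2(\psi_j^2+\psi_l^2)$ and $\sum'|(\hat v_j+\hat v_l)/2|^2\le R^2/2$. The Cauchy–Schwarz inequality then gives $|J|\le h\sqrt E$, with $h=R\sqrt{2\lambda}$.

Hence $E\le\Gamma+h\sqrt E$, so that $\sqrt E\le h+\sqrt\Gamma$. Since $E$ is real, $r^2g/2\le|J|\le h^2+h\sqrt\Gamma$. That is,

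$$r^2g\le4\lambda R^2+2R\sqrt{\lambda R(aR+\zeta)} .$$

One of the two terms is at least $r^2g/2$, which is Eq. (14). The statement for the chain follows from Eq. (9) with $\mu=1+\Delta/2$. ∎

Theorem 4 also holds when phase and amplitude are taken from $x_j+iy_j$, as in Ref. [4]. In that case $R^2$ bounds $\langle y_j^2\rangle$, and $g_j$ becomes

$$\Omega_j-\mu-\Big(\frac{25}{64\beta}+\frac18\Big)\frac{\zeta_j^2}{r^2}.$$

The necessary change is given at the end of the Appendix.

Theorems 3 and 4 identify the same control parameter $\tau$ for the chain. For a fast enough drive and large couplings, the longest chain that locks with given bounds $r,R,\zeta$ therefore has length of order $\min(\epsilon_1,\sqrt{\epsilon_2})$.

The hypotheses of the two theorems are compatible. Replace a drive $u(t)$ that obeys Eq. (10) and has $\Omega>0$ by $u(kt)$, with $k\ge1$. The bound $X$ in Theorem 3 is unchanged, $r_0$ stays bounded below, and the frequency becomes $k\Omega$. For large $k$, the states supplied by Theorem 3 thus have $\Delta>\zeta/r$. They exist for every $n$ at suitable couplings, whereas Theorem 1 excludes heterogeneous states with the same $r$ and $\zeta$ beyond a fixed size.

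## III. Relaying the waveform through mediating systems

Theorem 3 says more than PS: every $y_j$ reproduces $u$ with an error of order $\tau$, however many oscillators lie in between. This remains true when the last mediator drives a dissimilar terminal oscillator with strength $\epsilon_3$, as in Ref. [4]. The proof does not use the symmetry of $M$, and Eq. (12) holds for unequal $a_j$ with $a=\max_ja_j$. The value of $\tau$ in Eq. (9) simply increases by $1/\epsilon_3$.

Heterogeneous mediators cannot all reproduce the waveform. This can be shown without any condition on frequencies. For Eq. (3), the function

$$H=\sum_j\Big[\frac{(x_j-c)^2}2+z_j\Big]+\sum_{j\notin D}\frac{y_j^2}2$$

satisfies

$$\dot H=nb+c\sum_jy_j+a\sum_{j\notin D}y_j^2-\sum_{j\in D}x_jy_j-x^{\mathsf T}Lx. \tag{16}$$

**Theorem 5.** *Let $u$ come from a bounded Rössler orbit with parameters $(a_0,b_0,c_0)$, and put*

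$$s^2=\langle u^2\rangle,\qquad \Pi=\Big(\frac{a_0c}{c_0}-a\Big)s^2+\frac{b_0c}{c_0}-b.$$

*Suppose a bounded solution of Eq. (3) has $\langle(y_j-u)^2\rangle\le\eta^2$ for $j\notin D$, and $\langle x_j^2+y_j^2\rangle\le R^2$ for $j\in D$. Then, for every graph and all coupling strengths,*

$$(n-m)\big[\Pi-\eta(c+2as+a\eta)\big]\le m\Big(b+cR+\frac{R^2}2\Big). \tag{17}$$

*Proof.* Averaging Eq. (16) and using $x^{\mathsf T}Lx\ge0$ gives

$$0\le\sum_{j\notin D}\langle ay_j^2+cy_j+b\rangle+\sum_{j\in D}\langle b+cy_j-x_jy_j\rangle .$$

Each term of the second sum is at most $b+cR+R^2/2$.

The same identity for the uncoupled drive gives $a_0s^2+c_0\langle u\rangle+b_0=0$. Hence $as^2+c\langle u\rangle+b=-\Pi$. Each term of the first sum is therefore at most $-\Pi+\eta(c+2as+a\eta)$. ∎

For the parameters of Ref. [4], $\Pi>0.2s^2+0.15$. With $\eta=s/40$, the bracket in Eq. (17) exceeds $0.19s^2-0.25s+0.15$, which is larger than $0.06$ for every $s$. At these parameters and a given $R$, only boundedly many heterogeneous responses per input can follow the drive to within $2.5\%$. Homogeneous chains of any length can follow it as closely as desired.

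Equation (16) also shows that Theorem 1 reaches small detunings. Suppose all responses stay in $B$. Averaging the sum of the $x$ equations gives $\sum_j\langle y_j\rangle=-\sum_j\langle z_j\rangle$, and so

$$c\sum_j\langle z_j\rangle\le n(b+aR^2)+\frac{mR^2}2 .$$

Moreover $\zeta_j^2\le(1+a^2)Z\langle z_j\rangle$. With $\mu=1+\Delta/2$, Eq. (4) then bounds $n/m$ for locked states whenever $\Delta>0$ and

$$r^2\Delta^2>\frac{(1+a^2)Z(b+aR^2)}{c}.$$

For fixed $B$ and $c$, any positive detuning is covered once $a$ and $b$ are small enough.

## IV. Summary

We have derived the difference between heterogeneous and homogeneous relays from the nonlinear Rössler equations, for networks of any size. A heterogeneous input supplies bounded reactive power. When $\Delta>\zeta/r$, it can therefore lock only a bounded number of responses at a given amplitude, for any graph and any coupling strengths. In strongly coupled chains, the same conclusion holds for every frequency that the free response cannot produce in $B$.

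Homogeneous coupling has no such ceiling. For fast drives, however, its range at fixed coupling is finite, and the scalings $\epsilon_1\sim n$ and $\epsilon_2\sim n^2$ are both necessary and sufficient. The persistence reported in Ref. [4] thus requires, for such drives, couplings that grow with the chain.

Some questions remain open. Theorems 3 and 5 apply at the parameter values of Ref. [4], given that the drive has a well-defined phase. We have not verified the frequency conditions of Theorems 1, 2 and 4 for that particular drive, whose reported frequency is $1.079$. Doing so needs quantitative information about the attractors, and the margin $\zeta/r$ may be too coarse for so small a detuning. The constant $\delta$ of Theorem 3 is also far too conservative to locate the boundaries seen at couplings of order one.

## Appendix: Phase locking and the spectrum

**Finite windows.** Shift the origin of time past any transient. On $[T-1,T]$, replace each real signal by the linear interpolation to its value at $t=0$. For $w_j$, interpolate the modulus and argument instead, changing the argument by at most $\pi$, so that $|w_j|\ge r$ is preserved. The resulting signals are $T$-periodic, and their values and slopes are bounded independently of $T$. We define

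$$\hat f(\nu)=\frac1T\int_0^Tfe^{-i\nu t}\,dt,\qquad \nu\in\frac{2\pi}T\mathbb Z .$$

By Parseval's identity, both $\hat f$ and $\nu\hat f$ are bounded in $\ell^2$.

Each linear relation among the signals and their first derivatives fails only on the last unit interval, and by a bounded amount. Its Fourier form therefore holds with an $\ell^2$ error of order $T^{-1/2}$. The quadratic sums in Section II have weights that grow at most linearly in $\nu$, so these errors change them by $O(T^{-1/2})$. The implied constants may depend on the solution and the couplings, but we let $T\to\infty$ with these fixed.

**A winding inequality.** Let $f=\sum_kc_ke^{ikt}$ be Lipschitz with $|f|\ge r$. Then its winding number satisfies

$$r^2\deg f\le\sum_{k>0}k|c_k|^2. \tag{A1}$$

For $|f|=1$ this follows from the known formula $\deg f=\sum_kk|c_k|^2$ [14]. The standard area argument gives the general case.

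Fejér means converge uniformly and do not increase any $|c_k|$, so it suffices to treat trigonometric polynomials. Extend $f$ to the unit disc by

$$W(\xi)=\sum_{k\ge0}c_k\xi^k+\sum_{k<0}c_k\bar\xi^{\,|k|}.$$

The degree of $W$ over each point of modulus less than $r$ is $\deg f$. Its Jacobian is $|W_\xi|^2-|W_{\bar\xi}|^2$. Hence

$$\pi r^2\deg f=\int_{|W|<r}\big(|W_\xi|^2-|W_{\bar\xi}|^2\big)\le\int_{|\xi|<1}|W_\xi|^2=\pi\sum_{k>0}k|c_k|^2 .$$

Now apply Eq. (A1) to $w_je^{-2\pi ik_0t/T}$, where $k_0=\lceil\mu T/2\pi\rceil$. The winding number of this function is $T(\Omega_j-\mu)/2\pi+o(T)$. Multiplying by $2\pi/T$ gives

$$r^2(\Omega_j-\mu)\le{\sum}'(\nu-\mu)|\hat w_j|^2+o(1). \tag{A2}$$

**Proof of Lemma 1.** Since $\hat v_j=(i\nu-a)\hat y_j$, we have $|\hat w_j|\le(1+1/\nu)|\hat v_j|$. For $\nu>\mu$,

$$\nu-\frac1\nu-\beta=(\nu-\mu)\Big(1+\frac1{\nu\mu}\Big)\ge\frac{\nu-\mu}2\Big(1+\frac1\nu\Big)^2. \tag{A3}$$

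Each summand in Eq. (2) is therefore at least

$$\frac{\nu-\mu}2|\hat w_j|^2+\beta|\hat v_j|^2-|\hat v_j||\hat f|\ \ge\ \frac{\nu-\mu}2|\hat w_j|^2-\frac{|\hat f|^2}{4\beta}.$$

Summing and using Eq. (A2) gives $r^2(\Omega_j-\mu)/2-\zeta_j^2/(8\beta)$, which equals $r^2g_j/2$. ∎

**The phase of $x_j+iy_j$ in Theorem 4.** Equation (15) also holds with $\hat y_j$ in place of $\hat v_j$ and with $\hat f_j=-i\hat z_j/\nu$. For $w_j=x_j+iy_j$, Eq. (8) gives

$$|\hat w_j|\le\Big(1+\frac1\nu\Big)|\hat y_j|+\frac{|\hat z_j|}\nu .$$

For $\nu>\mu>1$ we have $(\nu-\mu)(\nu+1)/\nu^2+1/\nu\le5/4$ and $(\nu-\mu)/(2\nu^2)\le1/8$. Together with Eq. (A3), these give

$$\Big(\nu-\frac1\nu\Big)|\hat y_j|^2-\frac{|\hat y_j||\hat z_j|}\nu\ \ge\ \frac{\nu-\mu}2|\hat w_j|^2-\Big(\frac{25}{64\beta}+\frac18\Big)|\hat z_j|^2 .$$

This replaces Lemma 1, and the rest of the proof is unchanged.

## References

[1] M. G. Rosenblum, A. S. Pikovsky, and J. Kurths, Phys. Rev. Lett. **76**, 1804 (1996).

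[2] A. Pikovsky, M. Rosenblum, and J. Kurths, *Synchronization: A Universal Concept in Nonlinear Sciences* (Cambridge University Press, 2001).

[3] G. V. Osipov, A. S. Pikovsky, M. G. Rosenblum, and J. Kurths, Phys. Rev. E **55**, 2353 (1997).

[4] M. Agrawal, A. Prasad, and R. Ramaswamy, Phys. Rev. E **84**, 056205 (2011); arXiv:1110.4318.

[5] J. F. Heagy, L. M. Pecora, and T. L. Carroll, Phys. Rev. Lett. **74**, 4185 (1995).

[6] D. V. Senthilkumar, P. Muruganandam, M. Lakshmanan, and J. Kurths, Phys. Rev. E **81**, 066219 (2010).

[7] S. Panahi, M. Lodi, M. Storace, and F. Sorrentino, arXiv:2210.06410 (2022).

[8] H. Kori and A. S. Mikhailov, Phys. Rev. Lett. **93**, 254101 (2004).

[9] F. Radicchi and H. Meyer-Ortmanns, Phys. Rev. E **73**, 036218 (2006).

[10] E. Panteley and A. Loría, IEEE Trans. Autom. Control **62**, 3758 (2017).

[11] Y. Mitsui, S. Hata, and H. Kori, arXiv:2606.28412 (2026).

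[12] J. Groszkowski, Proc. IRE **21**, 958 (1933).

[13] B. D. H. Tellegen, Philips Res. Rep. **7**, 259 (1952).

[14] H. Brezis and L. Nirenberg, Selecta Math. (N.S.) **1**, 197 (1995); for the Fourier formula and its history, see J.-P. Kahane, arXiv:1003.5748 (2010).
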